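\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb, amsmath, url, enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{teo}{Main Theorem}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\UU}{\mathbb{U}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\inv}{^{-1}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Conn}{\Gamma^{00}_M}
\newcommand{\tp}{\operatorname{tp}}
\newcommand{\Cos}{\operatorname{Cos}}

\begin{document}

\title[Products of three types]{Products of three weakly random types via
Bessel's inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Martin-Pizarro and Palac\'in on
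products of three weakly random types in a definably amenable pair. It
consists of two applications of Bessel's inequality and a change of
variables, and uses neither the stabilizer theorem, nor stable relations,
nor random types, nor disintegration of measures. An example in
pseudo-finite cyclic groups shows that the exceptional null set in the
theorem cannot be removed.
\end{abstract}

\maketitle

\section*{Introduction}

Gowers showed in \cite{wG08} that three dense subsets $A$, $B$ and $C$ of a
sufficiently quasirandom finite group always contain a solution of
$x\cdot y=z$. In other groups there are obstructions: the images of the
three sets in a small quotient may already be incompatible with the
equation. Model theory gathers such obstructions into a single quotient,
the one by the smallest type-definable subgroup of bounded index. For groups
in simple theories, Pillay, Scanlon and Wagner
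\cite[Proposition 2.2]{PSW98} deduced from the independence theorem that the
equation can be solved in any three generic types of this subgroup over a
model.

Hrushovski's stabilizer theorem \cite[Theorem 3.5]{eH12} brought these ideas
to groups carrying an invariant measure. The place of generic types is then
taken by the \emph{weakly random} (or wide) types, those which avoid all
definable null sets. Building on his work, Martin-Pizarro and Palac\'in
obtained the following result \cite[Main Theorem \& Theorem 3.10]{MPP24}.

\begin{teo}
Let $X$ be a pseudo-finite set of small tripling in a sufficiently saturated
group, let $\Gamma$ be the subgroup it generates and let $M$ be a countable
elementary substructure. For a type $p$ over $M$ concentrated in $\Gamma$,
write $\Cos(p)$ for its coset modulo $\Conn$. Almost every pair $(p,r)$ of
such types has the following property: if $q$ is any weakly random type over
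$M$ with
\[ \Cos(p)\cdot\Cos(q)=\Cos(r), \]
then there are realizations $a$ of $p$ and $b$ of $q$ such that the pair
$(a,b)$ is weakly random over $M$ and $a\cdot b$ realizes $r$.
\end{teo}

Their proof has four ingredients. The first two are the stabilizer theorem
and the stability of the relation $\mu(uA\cap vC)=\alpha$
\cite[Proposition 2.25]{eH12}. Together with the behaviour of stable
relations on non-forking pairs, they show that the measure of the
intersection of $C$ with a weakly random translate of $A$ depends only on
the coset of the translating element \cite[Corollary 3.2]{MPP24}. (This
corollary has found further applications, see \cite{aV26}.) The other two
are a symmetric notion of random type, defined through an inductively built
algebra of Borel sets, and the disintegration theorem. These produce the
null set.

In this note we prove the theorem without any of the four, for all the
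definably amenable pairs considered in \cite{MPP24}
(Theorem \ref{T:pqr}). The argument runs as follows, with
$w(g,h)=\one_{Ag}-\one_{Ah}$.
\begin{itemize}
\item The differences $w(g_{2i},g_{2i+1})$ along an indiscernible sequence
are pairwise orthogonal. By Bessel's inequality, it follows that $w(g,h)$ is
orthogonal to almost every translate of $A$ whenever $g$ and $h$ lie in the
same coset of $\Conn$.
\item Hence, if $g$ and $h$ are moreover weakly random, successive weakly
random copies of them give pairwise orthogonal differences again. Bessel's
inequality now yields $\mu(Ag\cap C)=\mu(Ah\cap C)$.
\item For $(a,c)$ in $A\times C$, the distribution of $a\inv c$ has density
$x\mapsto\mu(Ax\cap C)$. This density is therefore positive at $a\inv c$ for
almost all $(a,c)$, which gives the null set.
\end{itemize}

Several of the ideas have a history. The first step is a qualitative case of
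the $L^2$-almost-periodicity of Croot and Sisask \cite{CS10}; constructions
of a bounded-index subgroup without stability are also due to Sanders
\cite{tS10} and to Massicot and Wagner \cite{MW15}. The pseudometric we use
is an $L^2$-version of the similarity distance of Lov\'asz and Szegedy
\cite{LS10}, whose relation to the stabilizer theorem is pointed out in
\cite{eH24}. Integrating Bessel's inequality is the usual Hilbert--Schmidt
bound, which plays a comparable role in \cite{wG08} and \cite{tT13}. The
link between stability and orthogonality goes back to Krivine and Maurey
\cite{KM81}, and Hrushovski uses the stability of Hilbert spaces to prove an
independence theorem for probability logic \cite[Theorem 3.16]{eH24}. The
statement reached in the second step is \cite[Corollary 3.2]{MPP24}, with
right translates instead of left ones. Our contribution is to derive it
directly from the first step, and to replace random types and disintegration
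by the third.

Section \ref{S:Fubini} fixes the setting and contains the change of
variables. The two applications of Bessel's inequality occupy Section
\ref{S:Bessel}. In Section \ref{S:pqr} we prove the theorem and observe that
it fails for some pairs $(p,r)$, a point left open in \cite{MPP24}. Only
basic model theory and measure theory are assumed.

\section{Weak randomness and convolutions}\label{S:Fubini}

The notions of this section are standard, see \cite{eH12, MPP24, pSbook}.

Let $\UU$ be a sufficiently saturated and homogeneous structure in a
countable language and let $M$ be a countable elementary substructure. Fix a
group $G$ and a subset $X$ of $G$, both definable over $M$, and set
$\Gamma=\langle X\rangle$. The group $\Gamma$ is the increasing union of the
$M$-definable sets $(X\cup X\inv\cup\{1\})^k$. By compactness, each
definable subset of $\Gamma$ lies in one of them. The letter $B$ will always
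denote a countable set of parameters containing $M$.

We write $S_{\Gamma^n}(B)$ for the space of types over $B$ concentrated in
$\Gamma^n$, and $[Z]$ for the compact open subset given by a $B$-definable
set $Z\subseteq\Gamma^n$. A function $f:\Gamma^n\to\R$ is \emph{continuous
over $B$} if it factors through a continuous function on $S_{\Gamma^n}(B)$,
which we also call $f$. On each $B$-definable subset of $\Gamma^n$, such a
function is a uniform limit of linear combinations of indicator functions of
$B$-definable sets.

A finitely additive measure with finite values on the definable subsets of
$\Gamma^n$ induces a Borel measure on $S_{\Gamma^n}(B)$, denoted by the same
letter. By the uniform approximation above, the integral of a continuous
function which vanishes outside a definable subset of $\Gamma^n$ does not
depend on $B$.

\begin{definition}\label{D:pair}
We call $(G,X)$ a \emph{definably amenable pair with Fubini} if it is
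equipped with such measures $\mu$ on $\Gamma$ and $\mu_2$ on $\Gamma^2$,
with $\mu(X)=1$, satisfying the following conditions.
\begin{enumerate}[(a)]
\item (Invariance) $\mu(gZ)=\mu(Z)=\mu(Zg)$ for all definable
$Z\subseteq\Gamma$ and all $g$ in $\Gamma$.
\item (Definability) For every $M$-definable
$Z\subseteq\Gamma\times\Gamma^m$, the function $y\mapsto\mu(Z_y)$ is
continuous over $M$, where $Z_y=\{x \mid (x,y)\in Z\}$.
\item (Fubini) For every $M$-definable $Z\subseteq\Gamma^2$, setting
$Z^x=\{y \mid (x,y)\in Z\}$, we have
\[ \mu_2(Z)=\int\mu(Z_y)\,d\mu(y)=\int\mu(Z^x)\,d\mu(x). \]
\end{enumerate}
\end{definition}

These conditions are among the standing assumptions of
\cite[Section 1]{MPP24}, and we assume them from now on.

\begin{example}\label{E:pseudo}
The setting of the Main Theorem is that of an ultraproduct of groups $G_n$
with finite subsets $X_n$ such that $|X_nX_nX_n|\le K|X_n|$ for a fixed $K$.
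The measures $\mu$ and $\mu_2$ are the ultralimits of the counting measures
divided by $|X_n|$ and $|X_n|^2$. They are finite on definable subsets of
$\Gamma$ and $\Gamma^2$ by \cite[Lemma 3.4]{tT08}, and the language is
expanded as in \cite[Section 2.6]{eH12} so that they are definable.
Condition (a) is clear and condition (c) is double counting.
\end{example}

An element of $\Gamma$, or of $\Gamma^2$, is \emph{weakly random} over $B$
if it belongs to no $B$-definable set of measure $0$. The same term applies
to its type over $B$. The weakly random types form a closed set whose
complement is null, since there are only countably many $B$-definable sets.

\begin{remark}\label{R:basic}
We will use three immediate consequences of the definitions.
\begin{enumerate}[(i)]
\item Let $\Sigma$ be a non-empty family of $B$-definable subsets of
$\Gamma$ of positive measure, closed under finite intersections. Then
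$\bigcap\Sigma$ contains an element weakly random over $B$. Indeed, no
member of $\Sigma$ is covered by finitely many null sets, so compactness
applies.
\item If $f\ge0$ is continuous over $B$ and $\int f\,d\mu=0$, then $f(b)=0$
for every $b$ weakly random over $B$. Otherwise $f>f(b)/2>0$ on some
$B$-definable set containing $b$, and this set has positive measure.
\item If $f(x,y)$ is continuous over $M$ and $Y\subseteq\Gamma$ is
$M$-definable, then $y\mapsto\int_Y f(x,y)\,d\mu(x)$ is continuous over $M$.
For indicator functions this is condition (b), and the general case follows
by uniform approximation.
\end{enumerate}
\end{remark}

Given $M$-definable subsets $A$ and $C$ of $\Gamma$, the convolution
$x\mapsto\mu(Ax\cap C)$ is continuous over $M$ and vanishes outside
$A\inv C$.

\begin{lemma}\label{L:density}
For every Borel subset $D$ of $S_\Gamma(M)$,
\[
\mu_2\big(\{\tp(a,c/M)\in[A\times C] \mid \tp(a\inv c/M)\in D\}\big)
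=\int_D\mu(Ax\cap C)\,d\mu(x).
\]
In particular, $\int\mu(Ax\cap C)\,d\mu(x)=\mu(A)\mu(C)$.
\end{lemma}

\begin{proof}
As functions of $D$, both sides are finite Borel measures concentrated on
$[A\inv C]$. The clopen subsets of this space generate its Borel sets, so we
may assume that $D$ is an $M$-definable set. By Fubini and invariance, the
left-hand side then equals
\begin{align*}
\int_A\mu(C\cap aD)\,d\mu(a)&=\int_A\mu(a\inv C\cap D)\,d\mu(a)\\
&=\int_D\mu(A\cap Cx\inv)\,d\mu(x)=\int_D\mu(Ax\cap C)\,d\mu(x),
\end{align*}
where the middle equality is Fubini for
$\{(a,x)\in A\times D \mid ax\in C\}$.
\end{proof}

We also recall a textbook property of types over models.

\begin{fact}\label{F:Lascar}
If $g\equiv_M h$, there are elements $g_1,g_2,\ldots$ such that both
$(g,g_1,g_2,\ldots)$ and $(h,g_1,g_2,\ldots)$ are indiscernible over $M$.
Indeed, take a Morley sequence over $M,g,h$ of a global coheir of
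$\tp(g/M)$.
\end{fact}

\section{Orthogonality and cosets}\label{S:Bessel}

Throughout this section, $A$ is an $M$-definable subset of $\Gamma$. We
write $\langle f,f'\rangle=\int ff'\,d\mu$ and $\|f\|^2=\langle f,f\rangle$.
For $g$ and $h$ in $\Gamma$, set
\[ w(g,h)=\one_{Ag}-\one_{Ah}. \]
We need Bessel's inequality in the following form.

\begin{lemma}\label{L:Bessel}
If $w(g_1,h_1),\ldots,w(g_n,h_n)$ are pairwise orthogonal, then for every
definable subset $C$ of $\Gamma$,
\[ \sum_{i=1}^n\big(\mu(Ag_i\cap C)-\mu(Ah_i\cap C)\big)^2
\le 2\mu(A)\mu(C). \]
\end{lemma}

\begin{proof}
Set $w_i=w(g_i,h_i)$ and $\alpha_i=\langle w_i,\one_C\rangle$, so that the
sum in question is $s=\sum_i\alpha_i^2$. Since $\|w_i\|^2\le2\mu(A)$,
Cauchy--Schwarz and orthogonality give
\[ s^2=\Big\langle\sum_i\alpha_iw_i,\one_C\Big\rangle^2
\le 2\mu(A)\,s\,\mu(C). \qedhere \]
\end{proof}

The function $\phi_g(x)=\mu(Ag\cap Ax)$ is continuous over $M$ as a function
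of $(g,x)$, and it vanishes unless $x$ lies in $A\inv Ag$. Consider the
pseudometric on $\Gamma$ given by
\[ d(g,h)=\|\phi_g-\phi_h\|
=\Big(\int\langle w(g,h),\one_{Ax}\rangle^2\,d\mu(x)\Big)^{1/2}. \]
It is continuous over $M$ by Remark \ref{R:basic}\,(iii): when $g$ and $h$
range over an $M$-definable set $Y$, the integral may be taken over
$A\inv AY$. It is also invariant under right translations, because $\mu$ is
and $\phi_{gt}(x)=\phi_g(xt\inv)$. Therefore
\[ H_A=\{t\in\Gamma \mid d(t,1)=0\} \]
is a subgroup of $\Gamma$, and $d(g,h)=0$ if and only if $H_Ag=H_Ah$.

\begin{prop}\label{P:stab}
If $\mu(A)>0$, the subgroup $H_A$ is type-definable over $M$ and has bounded
index in $\Gamma$.
\end{prop}

\begin{proof}
Lemma \ref{L:density} gives $\int\phi_1\,d\mu=\mu(A)^2>0$. For $t$ in $H_A$
we thus have $\langle\phi_t,\phi_1\rangle=\|\phi_1\|^2>0$, so $A\inv At$
meets $A\inv A$. Hence $H_A$ is the zero set of the continuous function
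$d(t,1)$ inside the $M$-definable set $A\inv AA\inv A$, and so it is
type-definable over $M$.

There are boundedly many types over $M$, so it remains to show that
$g\equiv_M h$ implies $d(g,h)=0$. By Fact \ref{F:Lascar} and the triangle
inequality, it is enough to prove that $d(g_0,g_1)=0$ for every
$M$-indiscernible sequence $(g_i)_{i\ge0}$ in $\Gamma$. All its terms lie in
one $M$-definable subset $Y$ of $\Gamma$. The value $\mu(Ag_i\cap Ag_j)$ is
the same for all $i<j$, hence for all $i\ne j$. Expanding the inner
products, we see that the functions $w(g_{2i},g_{2i+1})$ are pairwise
orthogonal. Lemma \ref{L:Bessel} with $C=Ax$ yields
\[ \sum_{i<n}\big(\phi_{g_{2i}}(x)-\phi_{g_{2i+1}}(x)\big)^2\le2\mu(A)^2 \]
for all $x$ in $\Gamma$, and the left-hand side vanishes outside
$A\inv AY$. Integrating and using indiscernibility, we obtain
\[ n\cdot d(g_0,g_1)^2\le2\mu(A)^2\mu(A\inv AY) \]
for every $n$. Thus $d(g_0,g_1)=0$.
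\end{proof}

\begin{definition}\label{D:conn}
The group $\Conn$ is the intersection of all subgroups of $\Gamma$ of
bounded index which are type-definable over $M$.
\end{definition}

The next remark is well known \cite[Section 3]{eH12} and is already needed
to state the Main Theorem. We include the argument for completeness.

\begin{remark}\label{R:conn}
There is at least one subgroup as in Definition \ref{D:conn}, namely $H_X$,
and there are boundedly many. So $H=\Conn$ is itself type-definable over $M$
of bounded index. The terms of an $M$-indiscernible sequence in $\Gamma$ lie
in a single right coset of $H$, since otherwise a long such sequence would
meet too many cosets. By Fact \ref{F:Lascar}, all realizations of a type $p$
in $S_\Gamma(M)$ lie in one right coset, denoted by $\Cos(p)$. Thus each
coset $Hg$ is $M$-invariant, and so is the type-definable group
$g\inv Hg=(Hg)\inv Hg$. This group is therefore type-definable over $M$. As
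it has bounded index, it contains $H$. Hence $\Conn$ is normal in $\Gamma$.
\end{remark}

\begin{prop}\label{P:constant}
Let $A$ and $C$ be $M$-definable subsets of $\Gamma$. If $g$ and $h$ are
weakly random over $M$ and lie in the same coset of $\Conn$, then
\[ \mu(Ag\cap C)=\mu(Ah\cap C). \]
\end{prop}

\begin{proof}
We may assume that $\mu(A)>0$. By Remark \ref{R:basic}\,(i), choose a
sequence $g_1,h_1,g_2,h_2,\ldots$ with $g_i\equiv_M g$ and $h_i\equiv_M h$,
each term being weakly random over $M$ together with the preceding terms.
Set $w_i=w(g_i,h_i)$.

The elements $g_i$ and $h_i$ lie in the same coset of $\Conn$, which is
contained in $H_A$ by Proposition \ref{P:stab}. Hence
\[ \int\langle w_i,\one_{Ax}\rangle^2\,d\mu(x)=d(g_i,h_i)^2=0. \]
By Remark \ref{R:basic}\,(ii), the integrand vanishes at every element
weakly random over $M,g_i,h_i$. In particular it vanishes at $g_j$ and at
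$h_j$ for $j>i$, so $\langle w_i,w_j\rangle=0$. The value $\mu(Ax\cap C)$
depends only on $\tp(x/M)$, so Lemma \ref{L:Bessel} gives
\[ n\cdot\big(\mu(Ag\cap C)-\mu(Ah\cap C)\big)^2\le2\mu(A)\mu(C) \]
for every $n$, and the result follows.
\end{proof}

\section{On products of three types}\label{S:pqr}

Let $\pi:S_{\Gamma^2}(M)\to S_\Gamma(M)\times S_\Gamma(M)$ be the map
restricting a type to its two coordinates. As in \cite{MPP24}, pairs of
types are measured by the push-forward $\pi_*\mu_2$. It agrees with
$\mu\times\mu$ on definable rectangles, so it is just the product measure.
By Example \ref{E:pseudo}, the following statement contains the Main
Theorem.

\begin{theorem}\label{T:pqr}
Let $(G,X)$ be a definably amenable pair with Fubini. There is a Borel
subset $N$ of $S_\Gamma(M)\times S_\Gamma(M)$ with $\pi_*\mu_2(N)=0$ such
that the following holds for every pair $(p,r)$ outside $N$. If
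$q=\tp(b/M)$ is weakly random and $\Cos(p)\cdot\Cos(q)=\Cos(r)$, then some
realization $a$ of $p$ is weakly random over $M,b$ and is such that
$a\cdot b$ realizes $r$. Moreover, the pair $(a,b)$ is weakly random
over~$M$.
\end{theorem}

\begin{proof}
Given $M$-definable subsets $A$ and $C$ of $\Gamma$, let $K_{A,C}$ be the
set of types $\tp(a,c/M)$ in $[A\times C]$ such that
\begin{equation}\label{E:good}
g=a\inv c\ \text{ is weakly random over $M$ and }\ \mu(Ag\cap C)>0.
\end{equation}
The function $\mu(Ax\cap C)$ has integral $0$ over the set of types which
are not weakly random, and also over its own zero set. So
$[A\times C]\setminus K_{A,C}$ is null, by Lemma \ref{L:density}. The set
$K_{A,C}$ is the intersection of a closed and an open subset of the compact
metrizable space $[A\times C]$. It is therefore $\sigma$-compact, and so is
its image under $\pi$. It follows that
\[ N=\bigcup_{A,C}\Big(\big([A]\times[C]\big)\setminus\pi(K_{A,C})\Big) \]
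is a countable union of Borel sets of $\pi_*\mu_2$-measure $0$.

Let now $(p,r)$ lie outside $N$ and let $b$ be as in the statement. Take
$M$-definable subsets $A$ and $C$ of $\Gamma$ with $A$ in $p$ and $C$ in
$r$. Since $(p,r)$ belongs to $\pi(K_{A,C})$, there are realizations $a_0$
of $p$ and $c_0$ of $r$ such that $g=a_0\inv c_0$ satisfies \eqref{E:good}.
Both $g$ and $b$ are weakly random elements of the coset
$\Cos(p)\inv\cdot\Cos(r)$, so Proposition \ref{P:constant} yields
\[ \mu(A\cap Cb\inv)=\mu(Ab\cap C)=\mu(Ag\cap C)>0. \]
As $A$ and $C$ vary, the sets $A\cap Cb\inv$ form a family closed under
finite intersections. By Remark \ref{R:basic}\,(i), some element $a$ weakly
random over $M,b$ lies in all of them. Then $a$ realizes $p$ and $a\cdot b$
realizes $r$.

Finally, let $Z\subseteq\Gamma^2$ be $M$-definable and contain $(a,b)$. Then
$\mu(Z_b)>0$, so $\mu_2(Z)=\int\mu(Z_y)\,d\mu(y)>0$ by Remark
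\ref{R:basic}\,(ii). Hence $(a,b)$ is weakly random over $M$.
\end{proof}

The proof is now complete, and we end with two complements. The first is
that the part of the stabilizer theorem on which the proof in \cite{MPP24}
relies comes out of Proposition \ref{P:constant}, up to exchanging left and
right.

\begin{remark}
If $p$ is a weakly random type over $M$ and $b$ in $\Conn$ is weakly random
over $M$, then $\mu(Ab\cap A)>0$ for every $M$-definable
$A\subseteq\Gamma$ in $p$. To see this, choose realizations
$a_1,a_2,\ldots$ of $p$, each weakly random over $M$ and the preceding ones.
The sets $Aa_i\inv$ have the same positive measure and lie in $AA\inv$, so
$\mu(Aa_i\inv\cap Aa_j\inv)>0$ for some $i<j$. The element $g=a_i\inv a_j$
is weakly random over $M$, belongs to $\Conn$ and satisfies
$\mu(Ag\cap A)>0$. Now apply Proposition \ref{P:constant}.
\end{remark}

The second is that Theorem \ref{T:pqr} does not extend to all pairs of
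weakly random types, even when the three cosets are trivial. The example is
elementary and may be known.

\begin{example}
In Example \ref{E:pseudo}, take $G_n=X_n=\Z/n\Z$, with a predicate $I$ for
the interval $\{1,\ldots,\lfloor n/4\rfloor\}$. Then $\mu(I)=1/4$ and
\[ I-I\subseteq I\cup\{0\}\cup(-I),\qquad (I+I)\cap(-I)=\emptyset. \]
Choose $u$ in $I$ weakly random over $M$, and then $v\equiv_M u$ weakly
random over $M,u$. The elements $v-u$ and $u-v$ are weakly random over $M$
and belong to $\Conn$. They are non-zero, so one of them, say $g$, lies in
$I$. The types $p=q=\tp(g/M)$ and $r=\tp(-g/M)$ are weakly random and
concentrated in $\Conn$. However, the sum of a realization of $p$ and a
realization of $q$ lies in $I+I$, so it never realizes $r$.
\end{example}

\end{document}
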